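\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Ramsey Exponent of Sampled $k$-Majority Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-majority tournament records the pairwise majorities of $2k-1$ linear orders of an $n$-set. Shapira and Yuster proved that it always has a transitive set of size $n^{\Omega(1/k)}$, and conjectured that independent uniformly random orders show this exponent to be optimal. We prove that independent orders drawn from \emph{any} distribution produce, with high probability, a transitive set of size $n^{k^{-2/3-o(1)}}$, and that $2/3$ is best possible. In particular, the conjecture is false, and no other distribution can replace the uniform one in it. The lower bound follows from a theorem about arbitrary orders: after $b$ of any $2k-1$ orders are deleted at random, the majority of the rest has, with high probability, a transitive set of size $n^{\Omega(b^{1/3}/(k\log^2k))}$. Thus, deleting a polylogarithmic number of orders always suffices to break the exponent $1/k$.
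\end{abstract}

\section{Introduction}

Ramsey's theorem provides a homogeneous set of logarithmic size in every $n$-vertex graph. A recurring theme since the work of Erd\H{o}s and Hajnal \cite{EH} is that structural restrictions can raise this guarantee to a power of $n$. When they do, the next task is to find the exponent. For tournaments, the homogeneous sets are the copies of the transitive tournament $T_t$, and without restrictions the guaranteed size is again logarithmic \cite{EM}.

A \emph{profile} is a list of linear orders of a set $V$. A profile of $2k-1$ orders generates a \emph{$k$-majority tournament}, in which each pair is directed as it is in most of the orders. These tournaments originate in voting theory \cite{McG}, and for fixed $k$ they are very different from general tournaments. For instance, their domination number is bounded \cite{ABKKW}. Let $f_k(n)$ be the largest $t$ such that all $k$-majority tournaments on $n$ vertices contain $T_t$. Milans, Schreiber and West \cite{MSW} proved that, for large $n$,
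$$
n^{1/3^{k-1}}\le f_k(n)\le n^{O(\log\log k/\log k)}.
$$
Shapira and Yuster \cite{SY} showed that $\log_nf_k(n)$ tends to a limit $1/c_k$, and improved the lower bound exponentially in $k$. Their Lemma 3.1 implies that
\begin{equation}\label{e:sy}
f_k(n)\ge n^{1/(2k)}\qquad\text{for all $n$ and $k$.}
\end{equation}
They conjectured that an exponent of order $1/k$ is attained by independent, uniformly random orders.

We determine, up to logarithmic factors, the smallest exponent that independent orders can attain when their common distribution is unrestricted. For a probability distribution $\mathcal D$ on the linear orders of $[n]$, let $\mathcal G(\mathcal D,k)$ be the tournament generated by $2k-1$ independent samples from $\mathcal D$. In voting terms, this is the outcome of polling an arbitrary population. Throughout, $\log$ is to base $2$.

\begin{theorem}\label{t:1}
There are absolute constants $c,C>0$ such that the following hold for all $k\ge2$.
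\begin{enumerate}
\item[(i)] For every $n$ and every $\mathcal D$, with probability at least $1-1/k$ the tournament $\mathcal G(\mathcal D,k)$ has a transitive set of size at least
$$
n^{ck^{-2/3}/\log^2k}.
$$
\item[(ii)] For every $n\ge2^k$ there is a $\mathcal D$ such that, with probability at least $1-1/k$, all transitive sets of $\mathcal G(\mathcal D,k)$ have size at most
$$
n^{Ck^{-2/3}\log^4k}.
$$
\end{enumerate}
\end{theorem}

Our main contribution is part (i), which improves the exponent in \eqref{e:sy} by a power of $k$. The distribution may depend on both $n$ and $k$, and $n$ may be arbitrarily large compared with $k$.

\subsection{Deleting orders from an arbitrary profile}

Much less randomness is needed to go beyond \eqref{e:sy}. In the next theorem the profile is arbitrary, and only a set of abstaining voters is random.

\begin{theorem}\label{t:2}
There is an absolute constant $c>0$ with the following property. Take any profile of $2k-1$ orders of an $n$-set, let $0<b<k$ be even, and delete a uniformly random set of $b$ of the orders. With probability at least $1-1/k$, the tournament generated by the remaining orders has a transitive set of size at least
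$$
n^{cb^{1/3}/(k\log^2k)}.
$$
\end{theorem}

The exponent is $\omega(1/k)$ as soon as $b=\omega(\log^6k)$. To deduce Theorem \ref{t:1}(i), sample $4k-3$ orders from $\mathcal D$ and delete $2k-2$ of them at random. Theorem \ref{t:2} also has a deterministic consequence: \emph{every} profile of $2k-1$ orders admits a sequence of the stated length in which each element precedes each later one in at least $k-b/2$ of the orders.

The proof of \eqref{e:sy} repeatedly finds two sets with all edges directed from one to the other, and loses a factor $2^{\Theta(k)}$ in the number of vertices each time. We use splits that have a few exceptional pairs but are much cheaper. Take $b$ linear in $k$, and ignore logarithmic factors. A split then costs a factor $2^{k^{2/3}}$, and its exceptional pairs are rare enough that $k^{1/3}$ splits can be nested. One further payment of $2^k$ makes all of them exact at once.

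The main difficulty is that the same set of deleted orders must serve in an unbounded number of splits. If we chose the sets according to the deletion, the recursion could enter a part of $V$ in which this particular deletion is useless. We therefore fix all the sets in advance, and let the deletion determine only how they are paired.

\subsection{Uniformly random orders and the worst case}

Write $\mathcal G(n,k)$ for $\mathcal G(\mathcal D,k)$ with $\mathcal D$ uniform. As in \cite{SY}, let $r_k$ be the infimum of the numbers $r$ for which the largest transitive set of $\mathcal G(n,k)$ has expected size at most $n^r$ for all large $n$. Conjecture 1.4 of \cite{SY} asserts that $r_k=O(1/k)$. Theorem \ref{t:1}(i) gives $r_k\ge ck^{-2/3}/\log^2k$, and the same bound applies to every other distribution.

We do not determine the worst-case exponent. Theorem \ref{t:1}(ii) and \eqref{e:sy} leave $c_k$ between $k^{2/3-o(1)}$ and $2k$. Theorem \ref{t:2} shows that profiles with exponent $O(1/k)$, if they exist, are fragile: almost every deletion of about $\log^7k$ of their orders raises the exponent to $\omega(1/k)$.

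\paragraph{Paper organization:} Section 2 constructs the approximate splits. Section 3 assembles them into transitive sets and proves Theorem \ref{t:2}, and with it Theorem \ref{t:1}(i). Section 4 proves Theorem \ref{t:1}(ii).

\section{Almost transitive bipartite subtournaments}

Fix a profile $\pi_1,\ldots,\pi_d$ on an $n$-set $V$, where $d=2k-1$, and fix $b$ as in Theorem \ref{t:2}. Until the end of Section 3 we delete the orders independently, each with probability $p=b/d<1/2$. Put $w_i=0$ if $\pi_i$ is deleted and $w_i=1$ otherwise. The \emph{margin} $m_w(x,y)$ is the number of surviving orders that place $x$ before $y$, minus the number that place $y$ before $x$.

Let $M$ be the power of two with $d^4\le M<2d^4$, and set
$$
\theta=10^{-3},\qquad g=\left\lceil\frac d{b^{1/3}}\right\rceil,\qquad q=\left\lfloor\frac{c_0b^{1/3}}{\log d}\right\rfloor,\qquad\Lambda=\lceil C_0\,g\log^2d\rceil,\qquad\Delta=\frac{pg}{200}.
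$$
Here $c_0$ is a sufficiently small absolute constant, and $C_0$ is sufficiently large in terms of $c_0$. We assume that $d$ is sufficiently large and that $q\ge\log d$. Otherwise $b^{1/3}=O(\log^2k)$, and Theorem \ref{t:2} follows from \eqref{e:sy}. Note that $d^{2/3}\le g\le d$, that $q\le d^{1/3}$, and that $1\le b^{2/3}/200\le\Delta\le d$.

A \emph{labeling} of $U\subseteq V$ with $\ell$ labels is a list of maps $\kappa_i:U\to\{0,\ldots,\ell-1\}$, $i\in[d]$, where $\kappa_i$ is nondecreasing along $\pi_i$. In other words, each order is cut into at most $\ell$ intervals. Labelings with $\ell$ and $\ell'$ labels have a common refinement with $\ell+\ell'$ labels. A labeling with $M$ labels is \emph{balanced} if all its intervals have size at most $2|U|/M$. One exists whenever $|U|\ge M$.

Given a labeling, let $s_i(x,y)=1$ if $\kappa_i(x)<\kappa_i(y)$, and let $s_i(x,y)=-1$ otherwise. Put
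$$
K=\sum_{i=1}^ds_i,\qquad K_w=\sum_{i=1}^dw_is_i.
$$
Then $K_w(x,y)\le m_w(x,y)$, and $K_w(x,y)$ depends only on the labels of $x$ and $y$. Let $\tau(X,Y)$ be the average, over $(x,y)\in X\times Y$, of the number of indices $i$ with $\kappa_i(x)=\kappa_i(y)$.

Our first lemma turns a bound on the average of $K$ into a bound on nearly all its values. It follows the approach of finding nearly monochromatic rectangles through discrepancy, used for the log-rank conjecture by Lovett \cite{Lov} and by Sudakov and Tomon \cite{ST}.

\begin{lemma}\label{l:rectangle}
Let $X,Y$ be disjoint nonempty sets, and take a labeling of $X\cup Y$ with $2M$ labels. Suppose that the average of $K$ on $X\times Y$ is at least $-\Delta$. Then there are $A\subseteq X$ and $B\subseteq Y$ with $|A||B|\ge2^{-\theta g}|X||Y|$ such that $K\ge-3\Delta$ on all but a $2^{-10q}$ fraction of $A\times B$.
\end{lemma}
\begin{proof}
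Let $\epsilon=2^{-10q}$, and let $z$ be the indicator of $K<-3\Delta$. We start with the uniform measure on $X\times Y$ and reweight it, keeping it a product measure, for as long as $\E z>\epsilon/2$. Progress is measured by
$$
L=\frac{\E[K+2\Delta]}{\E z},
$$
which is initially at least $\Delta\ge1$.

In one step, consider $F=K+2\Delta-Lz$, which has mean zero. Since $L>0$, we have $\E K>-2\Delta$, and hence
$$
\E[FK]=\Var K+L\,\E[z(\E K-K)]\ge L\Delta\,\E z.
$$
Write the labels as binary strings of length $\log(2M)$. Let $\Phi_{i,j}(x,y)$ indicate that $\kappa_i(x)$ and $\kappa_i(y)$ first differ in digit $j$, and that $\kappa_i(x)$ has $0$ there. Since $K=2\sum_{i,j}\Phi_{i,j}-d$, some $i,j$ satisfy
$$
\E[F\Phi_{i,j}]\ge\frac{L\Delta\,\E z}{2d\log(2M)}.
$$
Give each string of length $j-1$ an independent random sign. Let $u(x)$ be the sign of the first $j-1$ digits of $\kappa_i(x)$ if its $j$'th digit is $0$, and let $u(x)=0$ otherwise. Define $v(y)$ in the same way with the digit $1$. The average of $u(x)v(y)$ over the signs is $\Phi_{i,j}(x,y)$, so we can fix signs for which $\E[Fuv]\ge\E[F\Phi_{i,j}]$.

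The functions $(2+u)(2+v)$ and $(2-u)(2-v)$ have average $4+uv$. Thus one of them, say $W$, satisfies $\E[FW]\ge\E[Fuv]$. Reweight the measure by $W$. As $1\le W\le9$, the new value of $L$ is
$$
L+\frac{\E[FW]}{\E[zW]}\ge L\left(1+\frac{\Delta}{18d\log(2M)}\right).
$$
While $\E z>\epsilon/2$ we have $L\le6d/\epsilon$. The process therefore stops after
$$
r=O\left(\frac{d\log d}{\Delta}\log\frac d\epsilon\right)=O\left(\frac{dq\log d}{b^{2/3}}\right)=O(c_0g)
$$
steps.

The final measure is proportional to $f(x)h(y)$, where $f$ and $h$ take values in $[3^{-r},1]$. So the uniform average of $fh(\epsilon-z)$ is at least $\epsilon9^{-r}/2$. Writing $f$ and $h$ as averages of the indicators of their level sets, we find $A$ and $B$ for which the uniform average of $\mathbf 1_{A\times B}(\epsilon-z)$ is at least $\epsilon9^{-r}/2$. Hence $z=1$ on at most an $\epsilon$ fraction of $A\times B$, and $|A||B|\ge9^{-r}|X||Y|/2$. This suffices when $c_0$ is small.
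\end{proof}

We next describe two structures, one of which can always be found. Fix a labeling. A pair $(A,B)$ of disjoint sets is \emph{additive} if, for every $i$, the function $\sgn(\kappa_i(y)-\kappa_i(x))$ does not vanish on $A\times B$ and depends there only on $x$ or only on $y$. On such a pair $m_w=K_w$, and this is a function of $x$ plus a function of $y$.

A \emph{crossing cube} consists of pairwise disjoint sets $X_\xi,Y_\eta$ of equal size, for $\xi,\eta\in\{0,1\}^g$, together with indices $i_1,\ldots,i_g\in[d]$ and functions $\psi_1,\ldots,\psi_g:\{0,1\}^2\to\{-1,1\}$, such that:
\begin{enumerate}
\item[(a)] $\psi_j(1,1)-\psi_j(1,0)-\psi_j(0,1)+\psi_j(0,0)=2\sigma_j$, where $\sigma_j\in\{-1,1\}$;
\item[(b)] at least $(1-\theta)g$ distinct values occur among $i_1,\ldots,i_g$;
\item[(c)] for every $\xi$ and $\eta$, all but at most $2\theta g$ values of $j$ satisfy
$$
\sgn(\kappa_{i_j}(y)-\kappa_{i_j}(x))=\psi_j(\xi_j,\eta_j)\qquad\text{for all }x\in X_\xi,\ y\in Y_\eta.
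$$
\end{enumerate}
A crossing cube remains one if the labeling is refined. It also remains one, with suitably changed $\psi_j$, if its two sides are exchanged.

\begin{lemma}\label{l:dichotomy}
Let $|U|\ge2^\Lambda$, and fix a balanced labeling of $U$. Then $U$ contains an additive pair or a crossing cube, all of whose sets have size at least $2^{-\Lambda/2}|U|$.
\end{lemma}
\begin{proof}
A \emph{crossing} of $(X,Y)$ is a tuple $(i,a_0,a_1,a_0',a_1')$ with $a_0,a_1\in\kappa_i(X)$ and $a_0',a_1'\in\kappa_i(Y)$ such that
$$
a_0<a_0'<a_1<a_1'\qquad\text{or}\qquad a_0'<a_0<a_1'<a_1.
$$
Let $\mathcal W(X,Y)$ be the set of crossings, and put $\gamma=16^{-1/\theta}$. Call $X'\subseteq X$ \emph{reducing} if $|X'|\ge d^{-7g}|X|$ and $|\mathcal W(X',Y)|\le(1-\gamma)|\mathcal W(X,Y)|$. Reducing subsets of $Y$ are defined symmetrically.

Start with a partition of $U$ into two sets $X,Y$ whose sizes differ by at most one, so that $\tau(X,Y)\le6d/M$. While there is a crossing, take a maximal family of disjoint reducing subsets of $X$, and also one of $Y$. If the first family covers at least a $1-1/d$ fraction of $X$, replace $X$ by a member $X'$ with $\tau(X',Y)\le\tau(X,Y)/(1-1/d)$, which exists by averaging. Failing that, do the same with $Y$ if possible, and otherwise stop.

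There are at most $dM^4$ crossings, so there are $O(\log d)$ rounds. At the end,
$$
\tau(X,Y)\le7d^{-3}\qquad\text{and}\qquad|X|,|Y|\ge2^{-O(g\log^2d)}|U|.
$$
The sets constructed below are smaller than $X$ or $Y$ by a further factor of at most $d^{7g}$. They therefore have the required size when $C_0$ is large.

Suppose first that no crossing is left. For each $i$, the sets $\kappa_i(X)$ and $\kappa_i(Y)$ then share at most three labels. Each shared label has frequency at most $\sqrt{\tau(X,Y)}$ on one of the two sides, and we remove its vertices from that side. In total, each side loses at most a fraction $3d\sqrt{7d^{-3}}\le1/2$. For each $i$ the two sets of labels are now disjoint and, listed together in increasing order, they form at most three runs. One of the sets is thus a single run, and $\sgn(\kappa_i(y)-\kappa_i(x))$ depends only on the vertex from the other side. The pair is additive.

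Otherwise, the uncovered parts $X^*$ and $Y^*$ have sizes at least $|X|/d$ and $|Y|/d$, and they contain no reducing sets. Choose $g$ crossings independently and uniformly from $\mathcal W(X,Y)$. Put $X_\emptyset=X^*$, and define $X_\xi$ for longer strings as follows. Let $\xi$ have length $j-1$, and let the $j$'th crossing be $(i_j,a_0,a_1,a_0',a_1')$. Call a label of an order \emph{rare} if its frequency in $X_\xi$ is below $1/(2dM)$. If neither $a_0$ nor $a_1$ is rare for $\kappa_{i_j}$, let $X_{\xi0}$ and $X_{\xi1}$ consist of the vertices of $X_\xi$ with these two labels, respectively. Otherwise the step \emph{fails}, and we halve $X_\xi$ as evenly as possible by a fixed rule. Define the sets $Y_\eta$ from $Y^*$ in the same way, using $a_0'$ and $a_1'$.

Every $X_\xi$ has size at least $(2dM)^{-g}|X|/d\ge2d^{-7g}|X|$. At least half of its vertices have no rare label in any order. These vertices form a subset of $X^*$, which cannot be reducing, so they retain more than a $1-\gamma$ fraction of $\mathcal W(X,Y)$. Hence each step fails with probability at most $\gamma$, given the earlier crossings. Along a fixed string of length $g$, more than $\theta g$ steps fail with probability at most $2^g\gamma^{\theta g}=8^{-g}$. The same holds for $Y$. By the union bound, we can choose the crossings so that at most $\theta g$ steps fail along every string on either side.

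Trim the sets $X_\xi,Y_\eta$ with $\xi,\eta\in\{0,1\}^g$ to a common size, and let $\psi_j(r,s)=\sgn(a_s'-a_r)$ for the $j$'th crossing. Then (a) and (c) hold. After a successful step $j$, the map $\kappa_{i_j}$ is constant on each of the two new sets. So the successful steps along any one string have distinct indices, which gives (b).
\end{proof}

The next lemma is the only place where the randomness of $w$ is needed. None of the sets or labels in it depend on $w$.

\begin{lemma}\label{l:split}
Let $|U|\ge2^\Lambda$. There are disjoint $A,B\subseteq U$ with $|A|=|B|\ge2^{-\Lambda}|U|$, a labeling of $A\cup B$ with $2M$ labels, and partitions of $A$ and of $B$ into at most $2^g$ \emph{cells} each, such that one of the following holds.
\begin{enumerate}
\item[(I)] The pair $(A,B)$ is additive, and each of $A$ and $B$ is a single cell.
\item[(II)] With probability at least $1-d^{-5}$, the vector $w$ has the following property.
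\begin{enumerate}
\item[$(*)$] From any family of cells covering at least $2/3$ of $A$, and any family of cells covering at least $2/3$ of $B$, one can choose cells $P$ and $Q$, respectively, such that $K_w\ge0$ on all but a $2^{-4q}$ fraction of $P\times Q$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{l:dichotomy} we may assume that we have a crossing cube. Let $X$ and $Y$ be the unions of its two sides, and refine the labeling on $X\cup Y$ by a balanced labeling of this set. The average of $K(x,y)+K(y,x)$ on $X\times Y$ is $-2\tau(X,Y)\ge-8d/M$. After exchanging the sides if necessary, Lemma \ref{l:rectangle} applies and gives $A\subseteq X$ and $B\subseteq Y$. By averaging, we can shrink the larger set to the size of the smaller one without increasing the fraction of pairs with $K<-3\Delta$. Since $|X|=|Y|$, both sets still have size at least $2^{-\theta g}|X|\ge2^{-\Lambda}|U|$. The cells are the nonempty sets $A\cap X_\xi$ and $B\cap Y_\eta$.

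Choose $x\in A$ and $y\in B$ independently and uniformly, and let $\xi$ and $\eta$ be the strings of their cells. Put
$$
u_j=\xi_j-\E[\xi_j\mid\xi_1,\ldots,\xi_{j-1}],\qquad v_j=\eta_j-\E[\eta_j\mid\eta_1,\ldots,\eta_{j-1}].
$$
Let $I$ be the set of those $j$ for which $i_j\notin\{i_1,\ldots,i_{j-1}\}$, and let
$$
\Gamma(x,y)=\sum_{j\in I}\sigma_ju_jv_j\,s_{i_j}(x,y).
$$
We first show that
\begin{equation}\label{e:gain}
\Pr[\Gamma<g/40]\le3e^{-g/2048}\le2^{-10q}.
\end{equation}

Write $r_j=\E[\xi_j\mid\xi_1,\ldots,\xi_{j-1}]$, $\varepsilon_j=(2r_j-1)^2$ and $h_j=\sqrt{r_j/2}+\sqrt{(1-r_j)/2}$. Then $h_j^2=(1+\sqrt{1-\varepsilon_j})/2$, so $h_j\le e^{-\varepsilon_j/8}$. Let $\mu$ be the distribution of $\xi$. The numbers $\sqrt{r_j/2}/h_j$ and $\sqrt{(1-r_j)/2}/h_j$ are the transition probabilities of another distribution on the support of $\mu$, and therefore
$$
\sum_\xi\frac{\sqrt{2^{-g}\mu(\xi)}}{h_1\cdots h_g}=1.
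$$
Since $\mu(\xi)\le2^{-(1-\theta)g}$, it follows that $\E\exp(\sum_j\varepsilon_j/8)\le2^{\theta g/2}$. Thus $\sum_j\varepsilon_j\le g/4$, except with probability $e^{-g/40}$. The same holds for the analogous numbers $\varepsilon_j'$ defined from $\eta$.

Condition on the first $j-1$ coordinates of both strings. By (a), the variable $\sigma_ju_jv_j\psi_j(\xi_j,\eta_j)$, which lies in $[-1,1]$, has conditional mean
$$
2\Var(\xi_j)\Var(\eta_j)=\frac{(1-\varepsilon_j)(1-\varepsilon_j')}8\ge\frac{1-\varepsilon_j-\varepsilon_j'}8,
$$
where the variances are conditional as well. Outside the two exceptional events above, these means add up to at least $g/16$. By the Azuma--Hoeffding inequality, the sum of the variables falls short of the sum of the means by more than $g/32$ with probability at most $e^{-g/2048}$. By (b) and (c), the sum of the variables differs from $\Gamma$ by at most $5\theta g$. As $1/32-5\theta>1/40$, this proves \eqref{e:gain}.

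We now couple $w$ with $(x,y)$. Given $x$ and $y$, choose the coordinates of $w$ independently, with
$$
\Pr[w_{i_j}=0]=p(1-\sigma_ju_jv_j)\qquad\text{for }j\in I,
$$
and with $\Pr[w_i=0]=p$ for all other $i$. Relative to the distribution in which $x$, $y$ and the original $w$ are independent, this coupling has density
$$
\prod_{j\in I}\bigl(1+\chi(w_{i_j})\sigma_ju_jv_j\bigr),\qquad\text{where }\chi(0)=-1,\quad\chi(1)=\frac p{1-p}.
$$
The $v_j$ are martingale differences, so for fixed $w$ and $x$ the average of this product over $y$ is $1$. The same is true with $x$ and $y$ exchanged. Consequently, \emph{$w$ has its original distribution, and given $w$, each of $x$ and $y$ is still uniform}. Moreover, the density depends on $x$ and $y$ only through their cells $P$ and $Q$. So given $w$, $P$ and $Q$, the pair $(x,y)$ is uniform on $P\times Q$.

If $K(x,y)\ge-3\Delta$ and $\Gamma(x,y)\ge g/40$, then
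$$
\E[K_w(x,y)\mid x,y]=(1-p)K(x,y)+p\,\Gamma(x,y)\ge\frac{pg}{100}.
$$
Given $x$ and $y$, the variable $K_w(x,y)$ is a sum of independent terms of absolute value at most $1$, with total variance at most $2pd$. By Bernstein's inequality it is then negative with probability at most $e^{-\Omega(pg^2/d)}\le e^{-\Omega(b^{1/3})}\le2^{-10q}$. Altogether, $\Pr[K_w(x,y)<0]\le3\cdot2^{-10q}$ under the coupling.

Call $(P,Q)$ \emph{bad} if $K_w<0$ on more than a $2^{-4q}$ fraction of $P\times Q$. The pair of cells containing $(x,y)$ is bad with probability at most $3\cdot2^{-6q}$. Hence, outside a set of vectors $w$ of probability at most $9\cdot2^{-6q}\le d^{-5}$, it is bad with conditional probability less than $1/3$. Fix such a $w$, and take two families as in $(*)$. Since $x$ and $y$ are each uniform, their cells both belong to these families with probability at least $1/3$. One such pair of cells is not bad.
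\end{proof}

\section{Transitive subtournaments}

We now build a hierarchy of sets that does not depend on $w$. Call $U$ \emph{large} if $|U|\ge2^{\Lambda+1}$. In a large set, apply Lemma \ref{l:split} repeatedly to the unused vertices, until the resulting disjoint pairs cover more than half of $U$. The \emph{children} of $U$ are the cells of these pairs, together with the set of unused vertices if it is nonempty. There are at most $2^\Lambda$ pairs, and so at most $2^{2\Lambda}$ children. A set that is not large is its own only child.

Given $w$, a pair is \emph{useful} if it is of type (I) or satisfies $(*)$. A set is \emph{sound} if it is large and its useful pairs cover at least a quarter of it. By Markov's inequality,
\begin{equation}\label{e:sound}
\Pr[U\text{ is not sound}]\le4d^{-5}\qquad\text{for every large }U.
\end{equation}

Fix an integer $S$ with $250\le S\le q$. Starting with a \emph{root} $U$ in generation $0$, take children for $S$ generations. A set of generation $S$ lies in at most $S$ of the pairs used along the way. Divide it into \emph{boxes}, where two vertices share a box if they have the same labels in the labelings of all these pairs. The common refinement of these labelings has at most $2MS$ labels, so $U$ is partitioned into at most
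\begin{equation}\label{e:boxes}
2^{2\Lambda S}(2MS)^d
\end{equation}
boxes.

Given $w$, a vertex of $U$ is \emph{clean} if the sets of generations $0,\ldots,S-1$ that contain it are all sound. A \emph{chain} is a sequence of vertices from distinct boxes such that $m_w(x,y)\ge0$ whenever $x$ is in the box of an earlier member and $y$ is in the box of a later one.

\begin{lemma}\label{l:chain}
Fix $w$. Let $W$ be a set of generation $S-j$, and let $Z\subseteq W$ be a set of $\beta|W|$ clean vertices. Then $Z$ contains a chain of length at least $(1.02^j\beta)^{1/3}$.
\end{lemma}
\begin{proof}
We use induction on $j$. There is nothing to prove if $1.02^j\beta\le1$. So we may assume that $j\ge1$ and $\beta\ge2^{-q}$. Since $W$ contains a clean vertex, it is sound. If $Z$ has density at least $1.02\beta$ in some child of $W$, we apply induction there.

Otherwise, call a child \emph{dense} if $Z$ has density at least $\beta/2$ in it. The fraction $\phi$ of $W$ covered by the other children satisfies $1\le\phi/2+1.02(1-\phi)$, so $\phi\le1/26<\frac16\cdot\frac14$. Therefore some useful pair $(A,B)$ has at least $2/3$ of each side covered by dense cells. Let
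$$
\ell=\left\lceil(1.02^{j-1}\beta/4)^{1/3}\right\rceil\le2^q.
$$
By induction, every subset of $Z$ of density at least $\beta/4$ in a child contains a chain of length $\ell$. Since $2\ell\ge(1.02^j\beta)^{1/3}$, it suffices to find two such chains that can be concatenated.

Suppose that the pair is additive, and write $m_w(x,y)=f(x)+h(y)$ on $A\times B$. Let $f_0$ and $h_0$ be medians of $f$ on $Z\cap A$ and of $h$ on $Z\cap B$. If $f_0+h_0\ge0$, take chains among the vertices of these sets with $f\ge f_0$ and with $h\ge h_0$, and put the one in $A$ first. Otherwise take chains among those with $f\le f_0$ and with $h\le h_0$, and put the one in $B$ first. On $A\times B$ the margin depends only on the labels, so the concatenation is a chain.

Suppose now that the pair satisfies $(*)$. Choose dense cells $P\subseteq A$ and $Q\subseteq B$ as provided by this property. Remove from $Z\cap P$ every $x$ for which $K_w(x,y)<0$ for more than a $4\cdot2^{-4q}/\beta$ fraction of the vertices $y\in Q$. By Markov's inequality, at most $\beta|P|/4$ vertices are removed, and so the rest contain a chain of length $\ell$. Next remove from $Z\cap Q$ every $y$ with $K_w(x,y)<0$ for some $x$ in this chain. The fraction of $Q$ that is removed is at most
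$$
4\ell\,2^{-4q}/\beta\le4\cdot2^{-2q}\le\beta/4.
$$
The remaining vertices contain a second chain of length $\ell$. As $K_w\le m_w$, and $K_w$ depends only on the labels, the second chain can be appended to the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Let $\alpha(U)$ be the maximum length of a sequence of distinct vertices of $U$ in which $m_w(x,y)\ge0$ whenever $x$ comes before $y$. Since $\Lambda=O(k\log^2k/b^{1/3})$, our goal is to show that $\log\alpha(V)=\Omega((\log n)/\Lambda)$.

Put $N=\lfloor(\log n)/(6\Lambda)\rfloor$. If $N<250$ the claim is trivial, because any two vertices form a transitive set. Otherwise let $S=\min\{q,N\}$ and $J=\lfloor N/S\rfloor$, so that $N/2\le SJ\le N$. We repeat the above construction in stages $0,\ldots,J-1$. The root of stage $0$ is $V$, and the roots of each later stage are the boxes of the preceding one.

If $J>1$ then $S=q$, and $(2MS)^d\le2^{\Lambda S}$ by the choice of $C_0$. By \eqref{e:boxes}, and directly when $J=1$, each generation of each stage thus partitions $V$ into at most $2^{3\Lambda SJ}\le\sqrt n$ sets. Those that are not large cover at most a fraction $2^{\Lambda+1}/\sqrt n\le d^{-5}$ of $V$. By \eqref{e:sound}, the expected fraction of vertices that are not clean in a given stage is at most $5Sd^{-5}\le5d^{-4}$.

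Call a root \emph{good} if at least $7/8$ of its vertices are clean, and let $\nu_r$ be the fraction of $V$ covered by the good roots of stage $r$. Then $\E[1-\nu_r]\le40d^{-4}$. So with probability at least $1-80d^{-4}$,
\begin{equation}\label{e:stages}
\sum_{r=0}^{J-1}\nu_r\ge J/2.
\end{equation}

Put $F(U)=\alpha(U)^{400/S}$. For a root $U$, let $\overline F$ be the average of $F$ over its boxes, weighted by size. Clearly $F(U)\ge\overline F$. We claim that $F(U)\ge2\overline F$ if $U$ is good. This is immediate if some box has $F\ge2\overline F$. Otherwise, the boxes with $F\ge\overline F/2$ cover at least a third of $U$, and their clean vertices form at least an eighth of $U$. By Lemma \ref{l:chain}, these vertices contain a chain of length at least $(1.02^S/8)^{1/3}\ge2^{S/200}$. Concatenating optimal sequences from the boxes of this chain gives $F(U)\ge4\cdot\overline F/2$, as claimed.

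Now take logarithms, use concavity, and sum over the stages. Under \eqref{e:stages} we get $\log F(V)\ge\sum_r\nu_r\ge J/2$, and hence
$$
\log\alpha(V)\ge\frac{SJ}{800}\ge\frac N{1600}=\Omega\left(\frac{\log n}\Lambda\right).
$$

Finally, condition on the event that exactly $b$ orders are deleted. Since $b$ is the mode of the binomial distribution with parameters $d$ and $b/d$, this event has probability at least $1/(d+1)$. The deleted set is now uniform, and \eqref{e:stages} fails with probability at most $80(d+1)d^{-4}\le1/k$. The number of surviving orders is odd, so no margin is zero, and $\alpha(V)$ is the size of a largest transitive set.
\end{proof}

\section{Sampled tournaments with small transitive sets}

We prove Theorem \ref{t:1}(ii) by bounding the transitive sets of $\mathcal G(N,k)$ for one value of $N$, and then taking lexicographic powers. We may assume that $d=2k-1$ is large. Keep $M$ as before, and put
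$$
\rho=d^{-1/3},\qquad\delta=(100\log M)^{-4}.
$$
We realize $\mathcal G(N,k)$ on $N$ independent uniform points of $[0,1]^d$, with an edge from $x$ to $y$ when $m(x,y)=\sum_i\sgn(y_i-x_i)$ is positive. For probability measures $\mu,\nu$, write $m(\mu,\nu)$ for the mean of $m$ under $\mu\times\nu$. Let $D(\mu)$ be the relative entropy of $\mu$ with respect to the uniform measure, in natural logarithms. We use three classical facts.

\begin{itemize}
\item Marton's inequality \cite{Mar}: a probability measure $\mu$ on $[0,1]^d$ can be coupled with the uniform measure so that the expected number of differing coordinates is at most $\sqrt{dD(\mu)/2}$.
\item Witsenhausen's theorem \cite{Wit}: if $(x_i,y_i)$, $i\in[d]$, are independent pairs, each with maximal correlation at most $\rho$, then the vectors $x$ and $y$ have maximal correlation at most $\rho$. Here the maximal correlation of two random variables is the supremum of the correlations between a function of the first and a function of the second.
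\item Hilbert's inequality \cite{HLP}: $\sum_{j\ne l}u_jv_l/(l-j)\le\pi\|u\|_2\|v\|_2$ for real sequences $u,v$.
\end{itemize}

The first lemma says that a small average margin forces many backward edges. Comparing independent pairs with correlated ones is an idea from work on the Gap-Hamming problem \cite{CR,HLPS}.

\begin{lemma}\label{l:tail}
If $D(\mu),D(\nu)\le\delta d$ and $m(\mu,\nu)\le\rho d/8$, then $(\mu\times\nu)(m<0)\ge(\rho/8)^2e^{-1/\rho}$.
\end{lemma}
\begin{proof}
The function $\omega(s,t)=\sgn(t-s)-2(t-s)$ on $[0,1]^2$ satisfies $|\omega|\le1$ and integrates to zero in each variable. Let $(x',y')$ have density $\prod_i(1-\rho\,\omega(x_i',y_i'))$. Each of $x'$ and $y'$ is uniform, their maximal correlation is at most $\rho$, and $\E\,m(x',y')=-\rho d/3$. Using Marton's couplings independently, generate $x\sim\mu$ from $x'$ and $y\sim\nu$ from $y'$. If $\Phi$ is a vector-valued function of $(x,x')$ and $\Psi$ is one of $(y,y')$, then $\Cov(\Phi,\Psi)=\E\langle\Phi,\Psi\rangle-\langle\E\Phi,\E\Psi\rangle$ satisfies
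\begin{equation}\label{e:cov}
|\Cov(\Phi,\Psi)|\le\rho\sqrt{\E\|\Phi\|^2\,\E\|\Psi\|^2}.
\end{equation}
This follows by taking conditional expectations given $x'$ and $y'$, and applying the Cauchy--Schwarz inequality to the sum over the components.

Cut the $i$'th axis into $M$ intervals, each of measure at most $2/M$ under both the uniform measure and the $i$'th marginal of $\mu$. Let $\kappa_i$ give the number of the interval. Comparing binary digits as in Lemma \ref{l:rectangle}, we can write
$$
\bigl|\{i:\kappa_i(y_i)<\kappa_i(x_i)\}\bigr|=\langle\phi(x),\psi(y)\rangle.
$$
Here $\phi$ and $\psi$ are $0/1$ vectors made of $d$ blocks, and the $i$'th block depends only on the $i$'th coordinate and has at most $\log M$ ones. The function $\overline m=d-2\langle\phi,\psi\rangle$ is at least $m$, and exceeds it by at most twice the number of $i$ with $\kappa_i(x_i)=\kappa_i(y_i)$. This excess has mean $O(d/M)=o(1)$ under $\mu\times\nu$, under the uniform measure, and for $(x',y')$.

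We have
\begin{multline*}
\Cov(\phi(x),\psi(y))-\Cov(\phi(x'),\psi(y'))\\
=\Cov(\phi(x)-\phi(x'),\psi(y))+\Cov(\phi(x'),\psi(y)-\psi(y')).
\end{multline*}
By \eqref{e:cov}, each term on the right has absolute value at most
$$
\rho\,(2\sqrt\delta\,d\log M)^{1/2}(d\log M)^{1/2}\le0.015\rho d.
$$
It follows that
$$
\E\,m(x,y)\le\E\,\overline m(x,y)\le m(\mu,\nu)-\rho d/3+0.06\rho d+o(1)\le-\rho d/8.
$$
Since $m\ge-d$, we get $\Pr[m(x,y)<0]\ge\rho/8$. Relative to the distribution in which $(x,x')$ and $(y,y')$ are independent, our distribution has a density with second moment at most $(1+\rho^2)^d\le e^{1/\rho}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

On the other hand, the average margins along a long sequence cannot all be large. The weights $1/(l-j)$ used below are standard for the greater-than matrix; see \cite{FSSS}.

\begin{lemma}\label{l:hilbert}
If $D(\mu_1),\ldots,D(\mu_L)\le d$ and $m(\mu_j,\mu_l)\ge\rho d/8$ for all $j<l$, then $\ln L\le80/\rho$.
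\end{lemma}
\begin{proof}
Fix a coordinate, and let $\nu_1,\ldots,\nu_L$ be the marginals on it. For a dyadic interval $I$, let $I^-$ and $I^+$ be its left and right halves. By Hilbert's inequality, the contribution of this coordinate to $\sum_{j<l}m(\mu_j,\mu_l)/(l-j)$ is
$$
\sum_I\sum_{j\ne l}\frac{\nu_j(I^-)\nu_l(I^+)}{l-j}\le\frac\pi2\sum_j\sum_I\nu_j(I)^2.
$$
The sum $\sum_I\nu_j(I)^2$ is the mean, under $\nu_j\times\nu_j$, of the number $\ell(s,t)$ of dyadic intervals containing both $s$ and $t$. For fixed $s$ and uniform $t$ we have $\Pr[\ell=r]=2^{-r}$ for $r\ge1$. The variational formula for relative entropy therefore gives
$$
\sum_I\nu_j(I)^2\le2D(\nu_j)+2\ln\sum_{r\ge1}(\sqrt e/2)^r\le2D(\nu_j)+4.
$$
The relative entropies of the marginals of $\mu_j$ add up to at most $D(\mu_j)\le d$. Summing over the coordinates, we obtain
$$
\frac{\rho d}8L(\ln L-1)\le\sum_{j<l}\frac{m(\mu_j,\mu_l)}{l-j}\le3\pi dL,
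$$
and the lemma follows.
\end{proof}

To pass from measures to random points, we use the standard method of reducing mutual information by conditioning, as in \cite{RT}.

\begin{lemma}\label{l:base}
Let $H=\delta d/24$ and $N=\lfloor e^H\rfloor$. With probability at least $1-1/k$, every transitive set of $\mathcal G(N,k)$ has size $e^{O(k^{1/3})}$.
\end{lemma}
\begin{proof}
Put $L=2\lceil e^{81/\rho}\rceil$, $R=L^2$ and $t=LR$. Consider an array of independent uniform points of $[0,1]^d$ with rows $Z_1,\ldots,Z_R$ and with $L$ columns. Let $\Omega$ be the event that $m(x,y)>0$ whenever $x$ is in an earlier column than $y$. It suffices to prove that $\Pr[\Omega]<e^{-2Ht}$. Indeed, $\mathcal G(N,k)$ then contains $T_t$ with probability at most $N^t\Pr[\Omega]\le e^{-Ht}\le1/k$.

Suppose otherwise, and condition on $\Omega$. Let $D_r$ be the expected value of $D$ for the conditional distribution of $Z_{r+1}$ given $Z_1,\ldots,Z_r$. By the chain rule, $\sum_{r=0}^{R-1}D_r\le2HLR$. The rows are exchangeable, so $D_{r+1}-D_r$ is the conditional mutual information of $Z_{r+1}$ and $Z_{r+2}$ given the first $r$ rows. In particular, $D_r$ is nondecreasing and $D_{R/2}\le4HL$. Some $r<R/2$ therefore has $D_{r+1}-D_r\le8HL/R$. By Markov's inequality, we can fix the first $r$ rows so that the common distribution $\Theta$ of $Z_{r+1}$ and $Z_{r+2}$ has $D(\Theta)\le12HL$, and the mutual information of these two rows is at most $24HL/R=\delta d/L$.

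Let $\mu_1,\ldots,\mu_L$ be the marginals of $\Theta$ on the columns. Their relative entropies add up to at most $12HL$, so at least $L/2$ of them satisfy $D(\mu_j)\le24H=\delta d$. If an event is impossible for $(Z_{r+1},Z_{r+2})$ and has probability $\beta$ under $\Theta\times\Theta$, then the mutual information is at least $-\ln(1-\beta)\ge\beta$. Hence, for $j<l$,
$$
(\mu_j\times\mu_l)(m<0)\le\delta d/L<(\rho/8)^2e^{-1/\rho}.
$$
By Lemma \ref{l:tail}, the $L/2$ selected measures satisfy $m(\mu_j,\mu_l)>\rho d/8$ whenever $j<l$. This contradicts Lemma \ref{l:hilbert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}(ii)]
Take $N$ from Lemma \ref{l:base}, so that $n\ge2^k\ge N$. Put $r=\lceil\log_Nn\rceil\le2\log_Nn$, and identify $[n]$ with a subset of $[N]^r$. To sample from $\mathcal D$, choose a uniformly random order of $[N]$ and extend it lexicographically. Then $\mathcal G(\mathcal D,k)$ is a subtournament of the $r$'th lexicographic power of $\mathcal G(N,k)$. The size of a largest transitive set is multiplicative under lexicographic products. So with probability at least $1-1/k$, this size is at most
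$$
e^{O(rk^{1/3})}=n^{O(k^{1/3}/H)}=n^{O(k^{-2/3}\log^4k)}.
$$
\end{proof}

\end{document}
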